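\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,vmargin={3.2cm,3.2cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rK}{\mathscr{K}}
\newcommand{\fn}{\mathbf{n}}
\newcommand{\fB}{\mathbf{B}}
\newcommand{\fS}{\mathbf{S}}
\newcommand{\fe}{\mathbf{e}}

\title{The topology of stable shredded spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

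\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
The stable shredded sphere of index $\alpha\in(1,2)$ is the scaling limit of causal planar maps with large faces. Its half-plane version was recently realized as a gasket in Brownian local time. Bj\"ornberg, Curien and Stef\'ansson asked whether its topology can be characterized. We answer this question for every $\alpha$.

The topology is random everywhere: two independent samples have no homeomorphic non-empty open subsets, and the identity is the only homeomorphism between open subsets of one sample. The same holds for the gasket. As a subset of the two-sphere, a shredded sphere determines $\alpha$ topologically, through an explicit frequency. It has no other measurable topological invariant, because any two events of positive probability contain homeomorphic samples. In particular no measurable invariant classifies shredded spheres. The proofs rest on a M\"obius symmetry of the jumps of the stable process.
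\end{abstract}

\section{Introduction}

Given a c\`adl\`ag path without negative jumps, say that a jump from $u$ to $v$ \emph{straddles} the levels in $(u,v)$. Cut the graph of the path open along each jump, and glue two points of the same level whenever no jump between them straddles this level. Each jump becomes a hole, called a \emph{face}.

Take for the path a normalized excursion $\fe$ of a spectrally positive stable process of index $\alpha\in(1,2)$, with time running on a circle. The result is the \emph{stable shredded sphere} $\cS_\alpha$ of Bj\"ornberg, Curien and Stef\'ansson \cite{BCS}. With its natural metric, it is the Gromov--Hausdorff limit of causal planar maps with large faces, which are dual to the hard multimers of Di Francesco and Guitter \cite{DG}. The stable process itself gives a half-plane version. A\"id\'ekon, Shi and Wang \cite{ASW} found this space inside a single Brownian motion. Two coupled squared Bessel flows, with parameters differing by $\delta\in(0,2)$, cut the half-plane into spindles, and the gasket $\rK$ left by the spindles is homeomorphic to the shredded half-plane of index $\alpha=1+\frac\delta2$.

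The introduction of \cite{BCS} ends with an open question: can one characterize the topology of $\cS_\alpha$? For many random metric spaces, the answer to this question is that the topology is deterministic. We show that shredded spheres behave in the opposite way, and we determine which information their topology carries.

\paragraph{Main results}
The first theorem concerns abstract topological spaces, and is local.

\begin{theorem}[The topology is random and rigid]\label{t:local}
Let $\alpha\in(1,2)$, and let $Z$ be either $\cS_\alpha$ or the gasket $\rK$ with $\delta=2(\alpha-1)$.
\begin{enumerate}[(i)]
\item Fix a locally compact separable metric space $K$. Almost surely, no non-empty open subset of $Z$ is homeomorphic to an open subset of $K$.
\item Almost surely, every homeomorphism between two open subsets of $Z$ is the identity.
\end{enumerate}
\end{theorem}

By (i), two independent shredded spheres, of equal or different indices, are almost surely nowhere locally homeomorphic.

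Like the planar maps that approximate it, $\cS_\alpha$ comes with an embedding in the two-sphere, well defined up to homeomorphisms of the latter (Section~\ref{s:model}). Its faces are the components of the complement. Call two shredded spheres \emph{equivalent} if a homeomorphism of the two-sphere maps one onto the other. Call a face \emph{pinched} if its boundary has a cut point. For $a\in(0,1)$, let $F_a$ be the distribution function of the ${\rm Beta}(1-a,a)$ law, and set
\begin{equation}\label{eq:varpi}
\varpi(a):=\Big(\frac{\sin\pi a}{\pi a}\Big)^2\int_0^1\!\!\int_0^1\big(1-F_a(t)^2\big)\Big(\frac{t(1-s)}{t+s(1-t)}\Big)^{a}\,a s^{a-1}\,\dd s\,\dd t .
\end{equation}

\begin{theorem}[The index is a topological invariant]\label{t:index}
Almost surely, the pinched faces of $\cS_\alpha$ can be listed as $(A_k)_{k\in\bZ}$ in such a way that, for distinct $i,j,k$, the set $\overline{A_j}$ separates $A_i$ from $A_k$ if and only if $j$ lies between $i$ and $k$. Moreover,
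\[
\lim_{n\to\infty}\frac1{2n}\#\big\{|k|\le n\colon \overline{A_k}\cap\overline{A_{k+1}}\neq\emptyset\big\}=\varpi(\alpha-1).
\]
The function $\varpi$ is strictly decreasing. Hence $\alpha$ can be read off the equivalence class of $\cS_\alpha$.
\end{theorem}

\begin{theorem}[There is no other invariant]\label{t:ergodic}
Fix $\alpha\in(1,2)$. If $\Omega_1$ and $\Omega_2$ are two sets of excursions of positive probability, then there exist $e_1\in\Omega_1$ and $e_2\in\Omega_2$ whose shredded spheres are equivalent.
\end{theorem}

For instance, the topology does not determine the metric, nor even whether the diameter exceeds a given typical value. Together, the theorems rule out any classification by numerical invariants.

\begin{corollary}\label{c:class}
Fix $\alpha\in(1,2)$. A measurable real function of $\fe$ that is constant on equivalence classes is almost surely constant. There is no event $\Omega_0$ of positive probability carrying a measurable $f\colon\Omega_0\to\bR$ such that $f(e)=f(e')$ exactly when $e$ and $e'$ give homeomorphic spaces. The same holds with ``equivalent'' in place of ``homeomorphic''.
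\end{corollary}

The proofs also give a positive description. Up to equivalence and null sets, $\cS_\alpha$ is a bi-infinite chain of independent and identically distributed segments (Proposition~\ref{p:bernoulli}).

One point is left open. Theorem~\ref{t:index} uses the faces, and an abstract homeomorphism need not preserve them, since one may reflect the part of the space lying beyond a two-point cut. We do not prove that $\alpha$ can be recovered from the abstract space alone. Theorem~\ref{t:local}, Theorem~\ref{t:ergodic} and Corollary~\ref{c:class} hold for both notions. None of the results requires knowing whether the adjacency graph of faces is connected, which is the other question raised in \cite{BCS}.

\paragraph{Comparison with other random continua}
The Brownian tree \cite{CH} and the Brownian sphere \cite{LGP} have deterministic topologies. So do the scaling limits of planar maps with large non-touching faces: Curien, Miermont and Riera \cite{CMR} identify them with the Sierpi\'nski carpet through Whyburn's theorem \cite{Wh58}. That theorem does not apply to $\cS_\alpha$, whose faces touch \cite{BCS}.

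The closest earlier result is due to Yearwood \cite{Ye}. For $\kappa\in(4,8)$, almost surely no homeomorphism of the half-plane maps the range of an ${\rm SLE}_\kappa$ curve onto that of an independent copy. Like him, we extract a random sequence from the way complementary components touch. Theorem~\ref{t:local} differs in that it is local and allows homeomorphisms that do not extend to the plane. The situation in Corollary~\ref{c:class}, where an object is random although all its measurable invariants are constant, was studied by Tsirelson \cite{Ts} for random dense countable sets.

\paragraph{Strategy of the proof}
Only the intervals straddled by the jumps, and their order, matter for the topology. They form a heap of pieces in the sense of Viennot \cite{Vi}. The law of this heap is invariant under M\"obius transformations of the levels. This is a relative of the Kelvin, or Riesz--Bogdan--\.Zak, transform of stable processes \cite{BZ,Ky16}, and we give a direct proof of the form we need.

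Two touching faces enclose infinitely many \emph{beads}, each attached to the rest of the space at two points. The faces that cross a bead from wall to wall form an ordered graph, which can be recovered from cut sets of two and three points. M\"obius invariance makes this graph stationary, so that only periodic graphs can have positive probability. Inserting a single excursion of the stable process destroys periodicity. Since a fixed space has only countably many subsets that look like beads, Theorem~\ref{t:local} follows.

For the global results, we cut the sphere at its pinched faces. Going up, the pieces are independent. M\"obius invariance shows that the whole bi-infinite sequence is a Bernoulli shift, and the ergodicity of this shift gives Theorem~\ref{t:ergodic}. Formula \eqref{eq:varpi} comes from a first moment computation.

\paragraph{Organization of the paper}
Section~\ref{s:prelim} collects facts on the stable process and constructs the planar models. Section~\ref{s:mobius} proves M\"obius invariance. Section~\ref{s:beads} studies beads and proves Theorem~\ref{t:local}. Section~\ref{s:pinched} studies pinched faces and proves the remaining results.

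\medskip
All $\sigma$-fields are complete. Events defined by the existence of a homeomorphism are analytic sets, hence measurable.

\section{Stable processes and their faces}\label{s:prelim}

\subsection{Descents and beads}

Fix $\alpha\in(1,2)$ and put $a:=\alpha-1\in(0,1)$. Let $\xi$ be the spectrally positive stable process with Laplace exponent $\lambda^\alpha$; the speed of time plays no role. Its L\'evy density and its scale function are
\[
\Pi(x)=\frac{a(1+a)}{\Gamma(1-a)}\,x^{-2-a},\qquad W(x)=\frac{(x\vee 0)^a}{\Gamma(1+a)} .
\]
Start $\xi$ from $x\in(r,z)$. The probability that it hits $r$ before exceeding $z$, and the density of the expected time spent at $u$ before leaving $[r,z]$, are
\begin{equation}\label{eq:green}
h_{r,z}(x)=\frac{W(z-x)}{W(z-r)},\qquad G_{r,z}(x,u)=\frac{W(z-x)W(u-r)}{W(z-r)}-W(u-x);
\end{equation}
see \cite[Theorems 8.1 and 8.7]{Ky14}. A \emph{descent from $x$ to $r$} is the process started at $x$ and stopped on hitting $r$. Each jump from $u$ to $v$ is followed by a descent from $v$ to $u$, which we call \emph{its} descent. If the jump occurs at a stopping time, then given $(u,v)$ its descent is independent of the rest of the path.

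Let $\fn$ be the It\^o measure of the excursions of $\xi$ above its infimum, and $H$ the height of an excursion. We normalize it so that $\fn(H>t)=a/t$. By scaling, a scale-invariant property holds almost surely for $\fe$ if and only if it holds $\fn$-almost everywhere.

Let $\cP$ be a Poisson point process with intensity $\dd y\,\fn(\dd e)$. We view an atom $(y,e)$ as the path $y+e$, with \emph{base} $y$ and \emph{top} $y+H(e)$. For $r<z\le\infty$, let $\cP_{r,z}$ consist of the atoms with base above $r$ and top below $z$. We always read atoms in decreasing order of their bases. The atoms of $\cP_{r,z}$ with base below $x$ then form a descent from $x$ to $r$ conditioned to stay below $z$.

The \emph{heap} of a path is the family $(I_j)$ of the open intervals straddled by its jumps, ordered by time. We write $i\prec j$ if jump $i$ comes before jump $j$. A heap in a bounded range of levels is encoded by the finite ordered lists of its intervals longer than $1/n$, for $n\ge1$.

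\begin{lemma}\label{l:basic}
The following hold almost surely, or $\fn$-almost everywhere.
\begin{enumerate}[(i)]
\item In a descent from $x$, every level strictly between $x$ and the supremum is straddled. In an excursion, every level of $(0,H)$ is straddled.
\item The set $\cU$ of levels in $[0,\infty)$ straddled by no jump of $\cP_{0,\infty}$ is the closed range of a stable subordinator of index $1-a$.
\item For every jump time $t$ and every $s<t$, each level $y$ with $\xi_s\vee\xi_{t-}<y<\sup_{[s,t)}\xi$ is straddled by a jump in $(s,t)$.
\item In $\cP_{0,\infty}$, each endpoint of each interval $I_j$ is straddled both by a jump before $j$ and by a jump after $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Ray--Knight theorem of \cite[Theorem 5.2]{ASW}; see also \cite{FPRW}. Attach to each jump of a descent from $x$ to $0$ its spindle, whose width is positive exactly on the straddled interval. Then the total width at level $y$ is continuous in $y$. It is a squared Bessel process of dimension $2a$ started from $0$ on $[0,x]$, and of dimension $0$ afterwards. Its zero set gives (ii). Absorption at $0$ gives the first claim of (i).

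Condition the descent on having exactly one atom with top above $x$. The law of this atom is equivalent to $\dd y\,\fn(\dd e)$ on $\{0<y<x<y+H\}$, and $e$ straddles all of $(x-y,H)$. Since $x-y$ can be arbitrarily small, the second claim of (i) follows.

For (iii), first take $s<t$ deterministic. Given the past at time $t$, with positive probability $\xi$ goes below any prescribed level before exceeding $\xi_t+\varepsilon$. So (i) gives the claim for $y>\xi_t+\varepsilon$, for every $\varepsilon>0$. The compensation formula transfers it to jump times $t$, and right-continuity extends it from rational $s$ to all $s$.

The process $\xi$ immediately visits both sides of its starting level. By (iii), it straddles this level at arbitrarily small times. Applying this at the time of jump $j$ and at the end of its descent gives the later jumps in (iv). For the earlier jumps we use the compensation formula. The lower endpoint is handled by time reversal. The upper endpoint has a density given the past, and the past almost surely straddles any fixed level that it has visited.
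\end{proof}

By (i), $\cU$ is the set left uncovered by the intervals from base to top of the atoms. This random covering description \cite{FFS} underlies Bertoin's work \cite{Be91} on increase times. At a stopping level in $\cU$, the atoms above form an independent copy of the whole process.

For a gap $(r,z)$ of $\cU$, the atoms with base in $(r,z)$ form a path from $z$ to $r$ that stays in $[r,z]$. We call it a \emph{bead}. It\^o's excursion theory \cite[Chapter IV]{Be96} and scaling provide a law $\fB$ on heaps in $(0,1)$ with the following property:
\begin{equation}\label{eq:beads}
\text{given $\cU$, the beads are independent, and the bead on $(r,z)$ has law $\fB_{r,z}$.}
\end{equation}
Here $\fB_{r,z}$ is the image of $\fB$ by the increasing affine map from $(0,1)$ onto $(r,z)$. Similarly, let $\fS$ be the law of the heap under $\fn(\,\cdot\mid H=1)$, and $\fS_{r,z}$ its affine image.

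\subsection{Planar models}\label{s:model}

Given a heap, choose continuous functions $g_j\ge 0$, with $g_j$ positive exactly on $I_j$ and $\sum_j\|g_j\|_\infty<\infty$. Set $\ell_j:=\sum_{i\prec j}g_i$ and $\omega:=\sum_j g_j$. The \emph{face} of jump $j$ is the Jordan domain
\[
\{(x,y)\colon y\in I_j,\ \ell_j(y)<x<\ell_j(y)+g_j(y)\}.
\]
We use the same letter for a jump and for its face. The functions $\ell_j$ are equicontinuous, so in a bounded range of levels the diameters of the faces tend to $0$. Two faces \emph{touch} if their closures meet.

For a bead on $(r,z)$, the set $\Delta:=\{(x,y)\colon r\le y\le z,\ 0\le x\le\omega(y)\}$ is a closed topological disc. The \emph{model} of the bead is $\Delta$ minus the faces. For an excursion, we define $\Delta$ in the same way over $[0,H]$ and glue $(0,y)$ to $(\omega(y),y)$. By Lemma~\ref{l:basic}~(i) this gives a two-sphere, and the model is again the complement of the faces.

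\begin{lemma}\label{l:reparam}
Consider two beads, or two excursions. Suppose that an increasing homeomorphism $\varphi$ of the levels maps the intervals of the first heap onto those of the second, and preserves the order of any two overlapping intervals. Then, whatever the choice of the functions $g_j$ and $g'_j$, a homeomorphism of the discs, or of the spheres, maps each face onto the corresponding face.
\end{lemma}

\begin{proof}
Let $\theta_j(x,y)$ be the fraction of the section of face $j$ at level $y$ that lies to the left of $x$. Consider the map $(x,y)\mapsto(\sum_j\theta_j(x,y)g_j'(\varphi(y)),\varphi(y))$. Each term is continuous and the series converges uniformly. On each level the sections have full measure and come in the same order in both models, so the map is an increasing bijection there. It is thus a continuous bijection between compact sets, and it respects the gluing.
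\end{proof}

We now relate the models to the metric spaces. The space $\cS_\alpha$ is the quotient of $[0,1]$ by a pseudo-distance $D^*$, which satisfies
\[
D^*(s,t)\le \fe_s+\fe_t-2\inf_{[s,t]}\fe,\qquad s\le t.
\]
Almost surely, $D^*(s,t)=0$ if and only if $\fe_s=\fe_t$ and one of the two arcs of the circle between $s$ and $t$ contains no jump straddling this level. This is the point identification theorem of \cite[Theorem 4.3]{BCS}, combined with the description of $D^*$ given there as the least vertical variation of a path avoiding the jumps. The shredded half-plane is defined likewise from $\xi$ on $[0,\infty)$, with only one arc. For this space, the same identification and the homeomorphism with $\rK$ are proved in \cite[Section 5.4]{ASW}.

Write $t_j$ for the time of jump $j$, and put $\Phi(t):=(\sum_{t_j\le t}g_j(\fe_t),\fe_t)$.

\begin{lemma}\label{l:model}
Almost surely, $\Phi$ induces a homeomorphism from $\cS_\alpha$ onto the model of $\fe$. The same formula embeds the shredded half-plane in $\bR^2$, and maps a bead onto its model.
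\end{lemma}

\begin{proof}
After gluing, $\Phi(s)=\Phi(t)$ exactly when $D^*(s,t)=0$. Let $t_n$ converge monotonically to $t$. Put $t^*:=t$, unless $t_n$ increases strictly to a jump time, in which case let $t^*$ be the end of the descent of this jump. Then $D^*(t_n,t^*)\to0$ and $\Phi(t_n)\to\Phi(t^*)$. So the quotient is compact and $\Phi$ is continuous on it, hence a homeomorphism onto its image.

The image avoids the faces. It contains the right endpoint of the section of face $j$ at level $y$, which is reached at the first visit to $y$ after $t_j$. Being closed, it contains every point with $x>0$ outside the faces. The points with $x=0$ are glued to such points or are poles. In a bead they are reached at first visits.

For the half-plane the proof is the same once we know that convergent sequences come from bounded times. For $D^*$ this is shown in \cite[Section 5.4]{ASW}. For $\Phi$ it holds because each level is straddled at arbitrarily late times.
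\end{proof}

From now on we identify all these spaces with their models.

\section{M\"obius invariance}\label{s:mobius}

\begin{proposition}\label{p:mobius}
Let $\varphi$ be an increasing M\"obius map from $(r,z)$ onto $(r',z')$, where $r$ and $r'$ are finite. Then $\varphi$ maps the collection of the heaps of the atoms of $\cP_{r,z}$ to a collection with the law of that of $\cP_{r',z'}$.
\end{proposition}

\begin{proof}
By exhaustion we may assume that $z$ and $z'$ are finite. Fix $x\in(r,z)$, and consider the descent from $x$ to $r$ conditioned to stay below $z$. By the compensation formula, the expected number of $k$-tuples of jumps, in time order, with intervals $(u_1,v_1),\dots,(u_k,v_k)$ has density
\begin{equation}\label{eq:moments}
\frac1{h(x)}\,G(x,u_1)\,\Pi(v_1-u_1)\,G(v_1,u_2)\cdots\Pi(v_k-u_k)\,h(v_k),
\end{equation}
where $G=G_{r,z}$ and $h=h_{r,z}$. A M\"obius map satisfies
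\[
|\varphi(y)-\varphi(y')|=\sqrt{\varphi'(y)\varphi'(y')}\;|y-y'|.
\]
Replace all points, including $r$ and $z$, by their images. By \eqref{eq:green}, this multiplies $G(y,y')$ by $(\varphi'(y)\varphi'(y'))^{a/2}$ and $h(y)$ by $(\varphi'(y)/\varphi'(r))^{a/2}$. It multiplies $\Pi(v-u)$ by $(\varphi'(u)\varphi'(v))^{-1-a/2}$. Altogether \eqref{eq:moments} is divided by $\prod_i\varphi'(u_i)\varphi'(v_i)$, which is the Jacobian. So the image heap has the densities of a descent from $\varphi(x)$ to $r'$ conditioned to stay below $z'$.

These densities determine the law. Indeed, the number of jumps longer than a given $\eta>0$ has an exponential moment, because each such jump leaves the strip with a probability bounded below. Keep each of them independently with probability $s$. For small $s$, inclusion--exclusion expresses the law of the list of kept jumps in terms of \eqref{eq:moments}. This law is analytic in $s$ on $(0,2)$, so it is determined at $s=1$.

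Finally, the heap determines the atoms, since the base of the atom containing jump $j$ is $\inf\bigcup_{i\preceq j}I_i$. Let $x\uparrow z$.
\end{proof}

For $\lambda>0$, let $\psi_\lambda(y):=\lambda y/(1-y+\lambda y)$. These maps form a group of homeomorphisms of $(0,1)$. In the coordinate $\log\frac{y}{1-y}$ they are the translations.

\begin{corollary}\label{c:flow}
The laws $\fS$ and $\fB$ are invariant under $\psi_\lambda$ for every $\lambda>0$.
\end{corollary}

\begin{proof}
The intensity of the heaps of the atoms of $\cP$ is $a(z-r)^{-2}\,\dd r\,\dd z\,\fS_{r,z}$. By \eqref{eq:beads} and Lemma~\ref{l:basic}~(ii), the intensity of the beads of $\cP_{0,\infty}$ is a multiple of $r^{-a}(z-r)^{a-2}\,\dd r\,\dd z\,\fB_{r,z}$.

For $x<1$, the atoms of $\cP_{0,1}$ with base below $x$ are those of $\cP_{0,\infty}$ conditioned on having tops below $1$. This event has probability $(1-x)^a$. Given the atoms below a level $z<x$ of $\cU$, its probability is $((1-x)/(1-z))^a$. So the intensity of the beads of $\cP_{0,1}$ is the previous one multiplied by $(1-z)^{-a}$.

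Apply Proposition~\ref{p:mobius} to $\varphi(y)=y/(1+y)$. For almost all $0<r<z$, we find that $\varphi$ maps $\fS_{r,z}$ to $\fS_{\varphi(r),\varphi(z)}$, and likewise for $\fB$. After affine normalization of both intervals, $\varphi$ becomes $\psi_\lambda$ with $\lambda=(1+z)/(1+r)$. So the $\lambda$ that preserve $\fS$, or $\fB$, form a subgroup of $(0,\infty)$ containing a set of positive measure. By Steinhaus' theorem it is the whole group.
\end{proof}

\section{Beads and the local topology}\label{s:beads}

\subsection{The graph of a bead}

Let $X\subset\Delta$ be a bead on $(r,z)$. Its \emph{ends} are $p=(0,r)$ and $q=(0,z)$. Its left and right \emph{walls} are the two open arcs of $\partial\Delta\setminus\{p,q\}$. We only consider beads that satisfy Lemma~\ref{l:basic}~(iv). Then the point of the left wall at level $y$ lies on the boundary of face $j$ if and only if $j$ is the first jump straddling $y$. The same holds for the right wall and the last jump. In particular,
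\begin{equation}\label{eq:wall}
\text{a point of a wall lies on the boundary of at most one face.}
\end{equation}

A face is \emph{spanning} if its boundary meets both walls. A cross-cut of $\Delta$ from wall to wall through a spanning face separates $p$ from $q$. It leaves any other spanning face, with all its wall points, on one side. So the spanning faces are totally ordered from $p$ to $q$. Since the diameters of the faces tend to $0$, only finitely many spanning faces meet any compact set of levels in $(r,z)$. Their order type is therefore an interval of $\bZ$, possibly empty.

Let $\cG(X)$ be the ordered graph whose vertices are the spanning faces, two of them being joined if they touch. By Lemma~\ref{l:reparam}, it is unchanged by increasing homeomorphisms of the levels. We show that it depends only on the abstract space $X$ and its ends.

Regard the complement of $\Delta$ in the Riemann sphere as one more face, the \emph{outer} face. For a finite set $F\subset X$, the \emph{incidence graph} of $F$ is the bipartite graph joining each point of $F$ to the faces, inner or outer, on whose boundary it lies.

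\begin{lemma}\label{l:cut}
The set $X\setminus F$ is disconnected if and only if the incidence graph of $F$ contains a cycle.
\end{lemma}

\begin{proof}
A cycle gives a Jordan curve that crosses at least two faces and meets $X$ only in $F$. Each side of this curve contains an arc of the boundary of such a face. So $X\setminus F$ is disconnected.

Suppose that there is no cycle. In each face with at least two points of $F$ on its boundary, draw a star joining an interior point to these points. Together with $F$, the stars form a finite forest $T$, whose complement in the sphere is connected. Let $X_1$ and $X_2$ be disjoint relatively closed sets with union $X\setminus F$. Each component of a face minus $T$ is bordered by exactly one component of the boundary of that face minus $F$. This component lies in $X_1$ or in $X_2$, and we add the former to the same set. Since the diameters of the faces tend to $0$, the two enlarged sets are closed in the complement of $T$. They partition it, so one of them is empty.
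\end{proof}

In particular $X$ is connected and has no cut point.

\begin{proposition}\label{p:graph}
If a homeomorphism between two beads $X$ and $X'$ maps ends to ends, then $\cG(X')$ is isomorphic to $\cG(X)$ or to its reversal.
\end{proposition}

\begin{proof}
We describe $\cG(X)$ in terms of $X$, $p$ and $q$. Call \emph{gate} a two-point set that separates $p$ from $q$. A gate meets both walls, and by Lemma~\ref{l:cut} its two points lie on a common inner face. Conversely, two points on opposite walls and on a common inner face form a gate.

Consider the graph whose edges are the gates. By \eqref{eq:wall}, its components are exactly the sets of wall points of the spanning faces. This identifies the vertices of $\cG(X)$. A face $C$ precedes $C'$ if and only if a gate of $C$ separates $p$ from the wall points of $C'$. This identifies the order.

Let $x$ and $x'$ be wall points of distinct spanning faces $C$ and $C'$. We claim that $C$ and $C'$ touch if and only if, for some third point $w$, the set $\{x,x',w\}$ disconnects $X$ while none of its proper subsets does. By Lemma~\ref{l:cut}, this means that the incidence graph has a cycle through the three points and no shorter cycle. By \eqref{eq:wall}, the neighbours of $x$ are the outer face and $C$, and those of $x'$ are the outer face and $C'$. So a cycle through the three points forces $w\in\partial C\cap\partial C'$. Conversely, such a $w$ gives a cycle through the three points. It is not on $\partial\Delta$, by \eqref{eq:wall} and Lemma~\ref{l:basic}~(iv), so there is no shorter cycle.
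\end{proof}

A \emph{cell} of a metric space $K$ is a compact set with at least three points, whose boundary in $K$ consists of exactly two points, and which is connected after the removal of any one point. A cell is connected. The next lemma is in the spirit of Whyburn's theorem on local separating points \cite{Wh42}.

\begin{lemma}\label{l:cells}
A locally compact separable metric space has countably many cells.
\end{lemma}

\begin{proof}
After compactification we may assume that $K$ is compact. Given a cell $X$, choose two sets $V$ and $V'$ of a countable base, with disjoint closures and each containing one point of $\partial X$, such that $E:=X\setminus(V\cup V')$ is non-empty. The set $E$ is open and closed in the compact space $K\setminus(V\cup V')$. So there are countably many possible triples $(V,V',E)$.

Let $X'$ be a cell with the same triple, and let $p'$ be its boundary point in $V$. The set $Y:=(X\setminus X')\cap V$ is open in $X$. A limit of points of $Y$ cannot lie on $\partial V$, for it would belong to $E$, which is in the interior of $X'$. So such a limit belongs to $Y$ or equals $p'$. Thus $Y$ is open and closed in the connected set $X\setminus\{p'\}$. It misses $E$, so it is empty. The same holds in $V'$, whence $X\subset X'$. By symmetry $X=X'$.
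\end{proof}

Let $\mathfrak G(K)$ be the set of isomorphism classes of the graphs of all beads that are homeomorphic to a cell of $K$, with the ends sent to the boundary points. By Proposition~\ref{p:graph} and Lemma~\ref{l:cells},
\begin{equation}\label{eq:countable}
\mathfrak G(K)\text{ is countable.}
\end{equation}

\subsection{The graph is random}

Call an ordered graph \emph{rigid} if it is non-empty and has no order-preserving automorphism other than the identity. A non-empty graph $\cG(X)$ that is not rigid has order type $\bZ$ and is periodic.

\begin{proposition}\label{p:random}
Under $\fB$, the graph of the bead is rigid with positive probability. It is isomorphic to any given rigid graph with probability $0$.
\end{proposition}

\begin{proof}
Fix a rigid graph and one of its vertices. On the event that $\cG(X)$ is isomorphic to this graph, the isomorphism is unique, so it selects a face. Let $u\in(0,1)$ be the lower endpoint of its interval. The event is invariant under the maps $\psi_\lambda$, and $u$ is equivariant. By Corollary~\ref{c:flow}, the law of $\log\frac u{1-u}$ on this event is a finite translation-invariant measure on $\bR$. So it is zero, which proves the second claim.

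For the first claim, read $\cP_{0,\infty}$ from level $10$ downwards and ask for the following three steps.
\begin{enumerate}[(1)]
\item The path descends to $3$, leaving some level of $(4,6)$ unstraddled. Then, before leaving $(2.9,3.1)$, it makes a jump $C'$ into $(8.9,9.1)$.
\item It descends to $1$, leaving unstraddled some level in each of $(8,8.5)$, $(4,6)$ and $(2,2.5)$. Then, before leaving $(0.9,1.1)$, it makes a jump $C$ into $(6.9,7.1)$.
\item It descends to $0$ without exceeding $7.5$, leaving some level of $(4,6)$ unstraddled.
\end{enumerate}
The range of a stable subordinator meets finitely many given intervals with positive probability. By Proposition~\ref{p:mobius}, so does the unstraddled set of $\cP_{0,7.5}$. Hence, by the strong Markov property, the three steps occur with positive probability.

On this event $C$ and $C'$ overlap, so they lie in the same bead. The face $C'$ meets the left wall at a level in $(4,6)$ and the right wall at a level in $(8,8.5)$. The face $C$ meets the left wall at a level in $(2,2.5)$ and the right wall at a level in $(4,6)$. So both are spanning, and they touch by step (2).

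The levels at which they touch form a compact subset of the open interval $I_C\cap I_{C'}$. Indeed, both endpoints of this interval are straddled during step (2), as in the proof of Lemma~\ref{l:basic}~(iv). So there are deterministic $s<t$ and $\eta>0$ such that, with positive probability, the three steps occur, all these levels lie in $(s,t)$, and $[s-\eta,t+\eta]\subset I_C\cap I_{C'}$. Call this event $E$.

After step (1), the descent to $1$ is given by a Poisson point process. Add to it an independent atom, drawn from the normalized intensity restricted to base in $(s-\eta,s)$ and top in $(t,t+\eta)$. By the Mecke formula, the law of the modified path is absolutely continuous with respect to the original law.

On $E$, the new jumps come after $C'$ and before $C$, and their intervals lie in $I_C\cap I_{C'}$. So the first and the last jump straddling any level are unchanged. The bead keeps its ends, its spanning faces and their order. By Lemma~\ref{l:basic}~(i), the new atom straddles all of $[s,t]$, so $C$ and $C'$ no longer touch. Only edges between faces meeting the levels $[s-\eta,t+\eta]$ can change. Thus the two graphs differ by a finite non-empty set of edges.

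They cannot both be periodic, since they would have a common period. So with positive probability the original path or the modified path has a bead with a rigid graph. By absolute continuity the original path does, and \eqref{eq:beads} concludes.
\end{proof}

\subsection{Proof of Theorem~\ref{t:local}}

For $Z=\cS_\alpha$ we work under $\fn$, and for $Z=\rK$ we work with $\xi$. We enumerate the jumps by stopping times.

Let $A$ be a jump with interval $(u,v)$, and let $\cU_A$ be the set of levels of $[u,v]$ not straddled by its descent. A gap $(r,z)$ of $\cU_A$ with $u<r<z<v$ carries a bead. We call this bead \emph{exposed} if there is a jump $B$ after the descent of $A$ such that $[r,z]\subset I_B$ and the path stays below $r$ between the end of the descent and $B$. This depends only on $\cU_A$ and on the path outside the descent.

For an exposed bead, the only jumps between $A$ and $B$ that straddle a level of $[r,z]$ are those of the bead. So in the model of $Z$, the disc $\Delta$ of the bead is the closed region between the faces $A$ and $B$ at these levels. The bead is therefore a compact set $X\subset Z$ whose boundary consists of its two ends. By Lemma~\ref{l:cut}, it is a cell of $Z$.

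\begin{lemma}\label{l:exposed}
Almost surely, every jump has infinitely many exposed beads.
\end{lemma}

\begin{proof}
Translate the levels so that $u=0$. Near $0$, the set $\cU_A$ is a copy of $\cU$, and the path after the descent is an independent copy of $\xi$. For $\eta>0$, let $m_\eta$ be the supremum of this copy before it first exceeds $\eta$, and $v_\eta$ its position just afterwards. By scaling, the event that $\cU$ meets $(m_\eta,v_\eta\wedge2\eta)$ has a positive probability that does not depend on $\eta$. So it occurs for infinitely many $\eta=2^{-k}$ with positive probability, and hence almost surely by Blumenthal's zero--one law. Since $\cU$ is perfect and nowhere dense, it then has infinitely many gaps with closure in this interval. They are exposed, with $B$ the jump over $\eta$.
\end{proof}

Given $\cU_A$ and the path outside the descent of $A$, the exposed beads are independent with laws $\fB_{r,z}$, by \eqref{eq:beads}. By Proposition~\ref{p:random} and Lemma~\ref{l:exposed}, almost surely every jump has an exposed bead with a rigid graph.

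Every non-empty open set $O\subset Z$ contains the image of a time interval, by right-continuity. Every time interval contains a jump together with its descent. Hence, almost surely,
\begin{equation}\label{eq:dense}
\text{every non-empty open subset of $Z$ contains an exposed bead with a rigid graph.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:local} (i)]
By \eqref{eq:countable} and Proposition~\ref{p:random}, almost surely no exposed bead has a rigid graph belonging to $\mathfrak G(K)$. A homeomorphism from an open set $O\subset Z$ onto an open subset of $K$ maps each cell contained in $O$ to a cell of $K$. By \eqref{eq:dense}, no such homeomorphism exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local} (ii)]
Let $X$ be an exposed bead. Collapse its disc $\Delta$ horizontally to a segment. This maps $Z\setminus X$ homeomorphically onto a space built from the other jumps and from $(r,z)$ only. Given these data, $X$ has law $\fB_{r,z}$. So by \eqref{eq:countable} and Proposition~\ref{p:random}, almost surely no exposed bead $X$ has a rigid graph belonging to $\mathfrak G(Z\setminus X)$.

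Suppose that a homeomorphism $f$ between open subsets of $Z$ moves some point. Then there is a non-empty open set $O$ with $f(O)\cap O=\emptyset$. Take $X\subset O$ as in \eqref{eq:dense}. Then $f(X)$ is a cell of $Z\setminus X$, which is a contradiction.
\end{proof}

\section{Pinched faces and the global topology}\label{s:pinched}

\subsection{Regeneration}

In an excursion, call a level a \emph{pinch level} if exactly one jump straddles it. In the sphere, the latitude at such a level lies in the face of this jump, except for one point, which is a cut point of its boundary. The boundary of any other face is a Jordan curve. So the pinched faces are the jumps that straddle a pinch level.

By Lemma~\ref{l:basic}~(i), a limit in $(0,H)$ of pinch levels is a pinch level, and all nearby pinch levels belong to the same jump. The pinch levels of two different jumps do not interlace. So the pinched jumps form a sequence $(A_k)$ indexed by an interval of $\bZ$, which can accumulate only at $0$ and $H$. Write $(u_k,v_k)$ for the interval of $A_k$ and $q_k$ for its lowest pinch level, so that $q_k$ is increasing. The endpoints of jumps are straddled infinitely often, so $q_{k-1}<u_k<q_k<v_k<q_{k+1}$. In particular, each level is straddled by at most two pinched jumps.

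A \emph{cap} on $(q,v)$ is a jump from $q$ to $v$ followed by a descent from $v$ to $q$. The \emph{later pinched jumps} of a cap are the jumps of the descent that are alone in straddling some level above $v$. They are ordered in the same way. If there is one, there is a first one, because the level $v$ is straddled infinitely often.

\begin{lemma}\label{l:regen}
Let $A$ be a jump, occurring at a stopping time, of an excursion or of the descent of a cap. Let $(u,v)$ be its interval. Work on the event that $A$ is pinched, or later pinched, with lowest pinch level $q$. Then the jumps lying above $q$ are those of the descent from $v$ to $q$ that follows $A$. Given $q$, $v$ and the rest of the path, this piece has the law of a descent from $v$ to $q$.
\end{lemma}

\begin{proof}
Let $M$ be the supremum of the path before $A$ and after the descent of $A$. It is independent of this descent given $(u,v)$. By Lemma~\ref{l:basic}~(i) and (iii), every level of $(u,M)$ is straddled by a jump other than $A$ and outside its descent. Almost surely $M\notin\cU_A$. So the pinch levels of $A$ are the points of $\cU_A\cap(M,v)$, and $q$ is the first of them.

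Thus $q$ is a stopping level for the atoms of the descent of $A$, read by increasing base. The atoms with base below $q$ do not exceed $q$, by Lemma~\ref{l:basic}~(i). Those with base in $(q,v)$ form an independent Poisson point process.
\end{proof}

\subsection{The probability of touching}

Consider a cap on $(0,1)$, and let $C$ be a later pinched jump with interval $(u,w)$. In the sphere, $C$ touches the initial jump if and only if $u<1$ and some level of $(u,1)$ is straddled by no jump of the descent before $C$, or by no jump after $C$. Indeed, the levels $u$ and $1$ themselves are almost surely straddled both before and after $C$. Such a $C$ covers all levels from $1$ up to its pinch levels, so it is the first later pinched jump.

\begin{proposition}\label{p:touch}
A cap has a later pinched jump that touches its initial jump with probability $\varpi(a)$. The function $\varpi$ is positive and strictly decreasing on $(0,1)$.
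\end{proposition}

\begin{proof}
There is at most one such jump, so the probability is the expected number of them. We compute it with the compensation formula. The path before the jump goes from $1$ to $u\in(0,1)$. The jump lands at $w>1$, and is followed by an independent descent from $w$ to $0$.

\emph{After the jump.} By Lemma~\ref{l:basic}~(ii), the levels of $[0,w]$ not straddled by this descent form a copy of $\cU\cap[0,w]$. Its last point $m$ has the generalized arcsine density
\[
\rho_w(m)=\frac{\sin\pi a}{\pi}\,m^{-a}(w-m)^{a-1}.
\]
By Lemma~\ref{l:basic}~(iii), the jump is pinched if and only if the path before it stays below $m$, up to a null event. This forces $m>1$.

Given $m$, the unstraddled set is the zero set of a Bessel bridge on $[0,m]$. This is the image of $\cU$ under the inverse of $y\mapsto y/(m-y)$; see \cite[Chapter XI]{RY}. By scaling and the arcsine law, it misses $(u,1)$ with probability $F_a(t)$, where
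\[
t:=\frac{u(m-1)}{m-u}\in(0,1).
\]

\emph{Before the jump.} Paths from $1$ to $u$ that stay in $(0,m)$ have total weight $G_{0,m}(1,u)$. Normalize this weight, and split the path at its first visit to $u$. The first part consists of the atoms of $\cP_{0,m}$ with base in $(u,1)$. The second part is an independent path from $u$ to $u$. By Lemma~\ref{l:basic}~(iii), the levels above $u$ that it straddles are those below its supremum $Y$. For $u<y<m$, formula \eqref{eq:green} gives
\[
\mathbb P(Y<y)=\frac{G_{0,y}(u,u)}{G_{0,m}(u,u)}=\frac{h_{0,y}(u)}{h_{0,m}(u)} .
\]
This is also the law of the highest top among the atoms of $\cP_{0,m}$ with base below $u$. So in $(u,1)$, the unstraddled set has the same law as that of $\cP_{0,m}$. By Proposition~\ref{p:mobius}, it is again empty with probability $F_a(t)$.

\emph{Integration.} The two sides are independent given $m$, so the required probability is
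\[
\int_0^1\dd u\int_1^\infty\dd m\;G_{0,m}(1,u)\,\big(1-F_a(t)^2\big)\int_m^\infty\Pi(w-u)\rho_w(m)\,\dd w .
\]
We have $G_{0,m}(1,u)=(u(m-1)/m)^a/\Gamma(1+a)$ and
\[
\int_m^\infty(w-u)^{-2-a}(w-m)^{a-1}\dd w=\frac{(m-u)^{-2}}{a(1+a)} .
\]
Since $\Gamma(1-a)\Gamma(1+a)=\pi a/\sin\pi a$, the probability equals
\[
\frac{\sin^2\pi a}{\pi^2a}\int_0^1\dd u\int_1^\infty\dd m\;\big(1-F_a(t)^2\big)\,t^a\,(m-u)^{a-2}\,m^{-2a}.
\]
For fixed $m$, we have $m-u=m(m-1)/(m-1+t)$ and $\dd u=m(m-1)(m-1+t)^{-2}\dd t$. Therefore, with $s:=(m-1)/m$,
\[
(m-u)^{a-2}m^{-2a}\,\dd u\,\dd m=\frac{(m-1)^{a-1}m^{-a-1}}{(m-1+t)^{a}}\,\dd t\,\dd m=\frac{s^{a-1}(1-s)^a}{(t+s(1-t))^{a}}\,\dd t\,\dd s .
\]
This gives \eqref{eq:varpi}.

\emph{Monotonicity.} The factor $\sin(\pi a)/(\pi a)$ is positive and strictly decreasing. The ${\rm Beta}(1-a,a)$ laws decrease in likelihood ratio order, so $1-F_a(t)^2$ decreases with $a$. The integral in $s$ equals $\int_0^1b_t(x^{1/a})^a\,\dd x$, where $b_t(s):=t(1-s)/(t+s(1-t))$. The function $b_t$ is decreasing with values in $(0,1)$, and $x^{1/a}$ increases with $a$. So this integral decreases with $a$ as well.
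\end{proof}

\subsection{A Bernoulli sequence of segments}

By Corollary~\ref{c:flow}, under $\fS$ the points $\log\frac{q_k}{1-q_k}$ form a stationary point process on $\bR$.

\begin{lemma}\label{l:infinite}
This point process is almost surely unbounded in both directions, and has finite intensity. A cap almost surely has a later pinched jump.
\end{lemma}

\begin{proof}
A stationary point process is either empty or unbounded in both directions. So $\fn$-almost every excursion has either no pinched jump, or pinched jumps accumulating at both $0$ and $H$.

Let $\theta$ be the probability that a cap has a later pinched jump. By Proposition~\ref{p:touch}, $\theta>0$. Such a jump is pinched in its own atom, and no other atom exceeds its pinch levels. So on this event the cap has infinitely many later pinched jumps. By Lemma~\ref{l:regen}, this has probability $\lim_k\theta^k$. Hence $\theta=1$.

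Now condition the cap on $(0,1)$ on having exactly one atom with top above $1$. This atom has a pinched jump, and its law is equivalent to $\dd y\,\fn(\dd e)$ on $\{0<y<1<y+H\}$. So $\fn$-almost every excursion has a pinched jump.

For the intensity, it suffices to bound the $\fn$-integral, over $\{1\le H\le2\}$, of the number of $k$ with $q_k\in[H/3,2H/3]$. Put $\eta=1/6$. At most four pinched jumps straddle $\eta$ or $H-\eta$. Any other jump that we count has an interval $(u,v)$ with $\eta\le u<v\le H-\eta$. Write $\zeta=v-u$. Three independent conditions must hold for such a jump.
\begin{itemize}
\item The path before the jump stays below $v$. Its weight under $\fn$ is $\lim_{x\downarrow0}G_{0,v}(x,u)/x=W'(u)\zeta/v$.
\item The path after its descent stays below $v$. This has probability $(\zeta/v)^a$.
\item Its descent exceeds $v+\eta$. This has probability $1-(\eta/(\eta+\zeta))^a\le\zeta/\eta$.
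\end{itemize}
The product of these three factors with $\Pi(\zeta)$ is bounded for $\eta\le u<v\le2$. The compensation formula concludes.
\end{proof}

The \emph{segment} $\Sigma_k$ is the ordered family of the non-empty intervals $I_j\cap(q_k,q_{k+1})$, transported by the M\"obius map that sends $(q_k,v_k,q_{k+1})$ to $(0,\frac12,1)$. It is unchanged by M\"obius transformations of the levels, and it determines whether $A_k$ and $A_{k+1}$ touch.

By Lemma~\ref{l:regen}, the part of the excursion above $q_k$ is a cap on $(q_k,v_k)$. The segment $\Sigma_k$ is determined by this cap with the next one removed. Iterating Lemma~\ref{l:regen}, we see that the successive segments of a cap are independent, with a common law $\beta$ that depends only on $\alpha$.

\begin{proposition}\label{p:bernoulli}
\begin{enumerate}[(i)]
\item Two excursions whose sequences $(\Sigma_k)_{k\in\bZ}$ agree up to a shift give equivalent shredded spheres.
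\item For every shift-invariant, universally measurable set $E$ of sequences,
\[
\mathbb P\big((\Sigma_k)_{k\in\bZ}\in E\big)=\beta^{\otimes\bZ}(E)\in\{0,1\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The M\"obius maps between corresponding intervals $[q_k,q_{k+1}]$ combine into an increasing homeomorphism of the levels. It maps one heap onto the other. Two overlapping intervals overlap within some segment, so their order is preserved. Apply Lemma~\ref{l:reparam}.

(ii) Under $\fS$, attach the mark $\Sigma_k$ to the point $\log\frac{q_k}{1-q_k}$. This marked point process is stationary by Corollary~\ref{c:flow}, and has finite intensity by Lemma~\ref{l:infinite}. Let $Q$ be the law of the sequence of marks under its Palm distribution. Then $Q$ is shift-invariant, and a shift-invariant set is $Q$-null if and only if it is $\fS$-null; see \cite[Chapter 11]{Ka}.

Let $N$ be a $\beta^{\otimes\bN}$-null set. By Lemma~\ref{l:regen}, $\fn$-almost everywhere no sequence $(\Sigma_{k+j})_{j\ge0}$ belongs to $N$. By scaling, the same holds under $\fS$. So the one-sided marginal of $Q$ is absolutely continuous with respect to $\beta^{\otimes\bN}$. It is shift-invariant and $\beta^{\otimes\bN}$ is ergodic, so the two are equal. By shift-invariance, $Q=\beta^{\otimes\bZ}$.

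This measure is ergodic. The null sets of $\fS$ and of the law of $\fe$ agree on scale-invariant events, and the claim follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:index} and \ref{t:ergodic}}

\begin{proof}[Proof of Theorem~\ref{t:index}]
By Lemma~\ref{l:infinite}, the pinched faces are indexed by $\bZ$. The set $\overline{A_j}$ contains the whole latitude at level $q_j$. So it separates $A_i$ from $A_k$ when $i<j<k$.

Above the highest pinch level of $A_j$, the complement of $\overline{A_j}$ meets each latitude in a non-empty open arc or in a full circle, whose endpoints vary continuously. So this region is connected, and it contains every $A_k$ with $k>j$. The same holds below $q_j$. This proves the separation property, which determines the listing up to shift and reversal.

By Proposition~\ref{p:touch}, the event that $A_k$ and $A_{k+1}$ touch has $\beta$-probability $\varpi(a)$. The limit follows from the law of large numbers and Proposition~\ref{p:bernoulli}~(ii). It is unchanged by shift and reversal, so it depends only on the equivalence class. Strict monotonicity was proved in Proposition~\ref{p:touch}.
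\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ergodic}]
Shrinking $\Omega_1$ and $\Omega_2$, we may assume that they are Borel and that all the almost sure properties above hold on them. Let $E_i$ be the set of all shifts of the sequences of segments of the excursions in $\Omega_i$. It is analytic and shift-invariant, and it has positive probability. By Proposition~\ref{p:bernoulli}~(ii), both $E_1$ and $E_2$ have full $\beta^{\otimes\bZ}$-measure, so they intersect. Apply Proposition~\ref{p:bernoulli}~(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:class}]
Let $f$ be a measurable real function on an event $\Omega_0$ of positive probability, taking equal values on equivalent spheres. By Theorem~\ref{t:ergodic}, the sets $\{f\le c\}$ and $\{f>c\}$ cannot both have positive probability. So $f$ is almost surely constant on $\Omega_0$, which proves the first claim. If equal values of $f$ implied homeomorphic spaces, then $\cS_\alpha$ would be homeomorphic to a fixed compact space with positive probability. This contradicts Theorem~\ref{t:local}~(i).
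\end{proof}

\end{document}
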